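\documentclass[12pt,reqno]{amsart}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\oA}{\overline{A}}
\newcommand{\tA}{\widetilde{A}}
\newcommand{\eps}{\varepsilon}
\newcommand{\seq}{\subseteq}
\DeclareMathOperator{\mes}{mes}
\DeclareMathOperator{\lw}{lw}
\DeclareMathOperator{\area}{area}
\newcommand{\step}[1]{\medskip\emph{Step }#1.\ \:}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}

\title{The continuous postage stamp problem beyond the worst case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\baselineskip 16pt

\begin{abstract}
Let $A\seq(0,1)$ be an open set of measure $\alpha>0$, let $\cS(A)$ be the
additive semigroup that it generates, and let $G(A)$ be the largest real
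number outside $\cS(A)$. Lev estimated $G(A)$ in terms of $\alpha$; the worst
case is of order $1/\alpha$. We estimate $G(A)$ for each individual set. If
$G^*(A)$ is the supremum of $G(I)$ over the intervals $I$ with $A\seq\cS(I)$,
then trivially $G(A)\ge G^*(A)$, and we prove that
  $$ G(A) \le \begin{cases}
       G^*(A)+\dfrac1{\alpha G^*(A)}+C
                  \quad&\text{if \, $G^*(A)\ge 1/\sqrt\alpha$}, \\[2mm]
       2/\sqrt\alpha+C
                  \quad&\text{if \, $G^*(A)\le 1/\sqrt\alpha$}.
     \end{cases} $$
Both estimates are sharp up to the value of the absolute constant $C$.

We also solve, for all sufficiently large $s$ and for every non-increasing
weight, the problem of maximizing the weighted measure of $A$ subject to
$s\notin\cS(A)$.
\end{abstract}

\maketitle

\section{Background: the worst case}

For a non-empty open set $A$ of positive reals, write $hA$ for the set of all
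sums of $h$ elements of $A$, and put
  $$ \textstyle \cS(A):=\bigcup_{h\ge1}hA,\qquad
                          G(A):=\sup\{u\in\R\colon u\notin\cS(A)\}. $$
Estimating $G(A)$ for sets $A\seq(0,1)$ of given measure $\alpha$ is the
continuous form of the extremal Frobenius problem of Erd\H os and Graham
\cite{EG}, for which see Dixmier \cite{D}. Lev \cite{L} proved that
\begin{equation}\label{e:lev}
  G(A)\le(1-\alpha)\lfloor1/\alpha\rfloor \qquad (0<\alpha\le0.1),
\end{equation}
with equality for $A=(1-\alpha,1)$. He also obtained a sharp estimate for
$\alpha>0.5$, and a nearly sharp one in between.

The subject started with a question of Lenstra and Pomerance: how large can
$\int_A dt/t$ be if $s\notin\cS(A)$? Bleichenbacher showed that for $s\ge1$
the answer is $1/s$; see \cite{LP}. For the Lebesgue measure, Zhuang, Li,
Cai, and Yang \cite[Corollary~2.2]{ZLCY} have recently shown that if $s\ge2$
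and $s\notin\cS(A)$, then
\begin{equation}\label{e:zlcy}
  \mes A\le\sup_{k\ge1}\,\mes(U_k\cap(0,1)),\qquad\text{where}\quad
  U_k:=\bigcup_{j\ge1}\Big(\frac{js}{k+1},\,\frac{js}k\Big).
\end{equation}
Since $s\notin U_k$, this is best possible.

The worst case is thus understood, and in all these results it comes from
semigroups generated by a single interval. Our aim is to show that such
semigroups account for \emph{all} values of $G(A)$ above $2/\sqrt\alpha+O(1)$,
and to determine how accurately they do so.

\section{Preliminaries: two examples and the results}

\begin{example}\label{x:interval}
Let $I=(1/\kappa_2,1/\kappa_1)$ with $0<\kappa_1<\kappa_2$, and write
$\omega:=\kappa_2-\kappa_1$. A number $y>0$ lies in $jI$ exactly when
$\kappa_1<j/y<\kappa_2$. By \cite[Example~1]{L} we have
$G(I)=\lfloor\kappa_2/\omega\rfloor/\kappa_2$, so that
\begin{equation}\label{e:GI}
  1/\omega-1/\kappa_2<G(I)\le1/\omega.
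\end{equation}
An interval $I$ with left endpoint $0$ has $G(I)=0$.
\end{example}

If $A\seq\cS(I)$, then $G(A)\ge G(I)$. Hence $G(A)\ge G^*(A)$, where
  $$ G^*(A):=\sup\{G(I)\colon I\seq(0,\infty)
        \text{ is a bounded open interval},\ A\seq\cS(I)\}. $$
The next example shows how far this lower bound can be from the truth.

\begin{example}\label{x:two}
Suppose that an integer $g\ge4$ and a real $\alpha$ satisfy
$\frac1{g(g-1)}<\alpha\le\frac1{2g}$. Put $\delta:=1/g$ and
$n:=\lfloor1/(\alpha g)\rfloor\in[2,g-2]$. For a sufficiently small $\eps>0$
let $\beta:=\alpha-\eps$ and
  $$ A:=(1-\delta,1-\delta+\eps)\cup(1-\beta,1), $$
so that $\mes A=\alpha$.

First, $G^*(A)=g-1$. The value $g-1$ is attained for $I=(1-\delta,1)$. If
$A\seq\cS(I)$ and $G(I)>g-1$, then $\omega<1/(g-1)$ in the notation of
Example~\ref{x:interval}. The two components of $A$ then lie in intervals
$N'I$ and $NI$, and $[\kappa_1,\kappa_2]$ contains $N$, $N/(1-\beta)$, and
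$N'/(1-\delta)$. If $g\mid N$, this gives $\omega\ge g\beta>1/(g-1)$. If not,
it gives $\omega\ge|N'-N+N\delta|/(1-\delta)\ge1/(g-1)$. Both are impossible.

Next, let $h:=g+n-2$; we check that $u:=h-1+\beta/2$ is not in $\cS(A)$. A sum
of fewer than $h$ elements of $A$ is less than $h-1$. A sum of more than $h$
elements exceeds $(h+1)(1-\delta)>h-1+\delta$. A sum of $h$ elements, exactly
$i$ of them from $(1-\beta,1)$, lies in
  $$ h-1+(i-n+2)\delta+(-i\beta,h\eps). $$
It is less than $h-1+h\eps<u$ if $i\le n-2$, and greater than
$h-1+\delta-(n-1)\beta>u$ if $i\ge n-1$. Therefore
  $$ G(A)>g+n-3>G^*(A)+\frac1{\alpha G^*(A)}-4. $$
For $\alpha=(g-1)^{-2}$ we get $G^*(A)=1/\sqrt\alpha$ and
$G(A)>2/\sqrt\alpha-4$.
\end{example}

Our principal result says that, up to an additive constant, no set is worse.

\begin{maintheorem}
There is an absolute constant $C$ such that every open set $A\seq(0,1)$ of
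measure $\alpha>0$ satisfies
  $$ G(A) \le \begin{cases}
       G^*(A)+\dfrac1{\alpha G^*(A)}+C
                  \quad&\text{if \, $G^*(A)\ge 1/\sqrt\alpha$}, \\[2mm]
       2/\sqrt\alpha+C
                  \quad&\text{if \, $G^*(A)\le 1/\sqrt\alpha$}.
     \end{cases} $$
\end{maintheorem}

In particular, $G(A)/G^*(A)\to1$ as $\alpha G(A)^2\to\infty$, and by
Example~\ref{x:two} this threshold cannot be lowered. Because of the constant
$C$, the theorem does not recover the exact value in \eqref{e:lev}. For small
$\alpha$, however, it improves on \eqref{e:lev} for every set that is not close
to an interval, as the following special case illustrates.

\begin{corollary}
If an open set $A\seq(0,1)$ has measure $\alpha>0$ and diameter $\lambda$, then
$G(A)\le\max\{1/\lambda,\,3/(4\alpha)\}+O(1)$.
\end{corollary}

\begin{proof}
Let $A\seq\cS(I)$ with $I$ as in Example~\ref{x:interval} and $\omega<1$, and
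let $N$ be the largest integer such that $NI$ meets $A$. If $N=1$, then
$\lambda\le\omega$. If $N\ge2$, then $\kappa_2>N$ and
$\alpha\le\binom{N+1}2\frac\omega{\kappa_1\kappa_2}
\le\frac{(N+1)\omega}{2(N-\omega)}$, whence $1/\omega\le3/(4\alpha)+1$. Thus
$G^*(A)\le x:=\max\{1/\lambda,3/(4\alpha)\}+1$. The bound of the Main Theorem
is then at most $x+1/(\alpha x)+C$, and $1/(\alpha x)\le4/3$.
\end{proof}

When $G^*(A)$ is well below $1/\sqrt\alpha$, the method gives more. Let $f_d$
be the flatness constant, whose definition is recalled in
Section~\ref{s:aux}; one has $f_1=1$ and $f_2=1+2/\sqrt3$.

\begin{theorem}\label{t:ranks}
For every integer $d\ge1$ and every open set $A\seq(0,1)$ of measure
$\alpha>0$ we have
  $$ G(A)\le f_d\,G^*(A)+O_d\big(\alpha^{-1/(d+1)}\log^2(2+1/\alpha)\big). $$
\end{theorem}

Our last result is exact. It treats the question of Lenstra and Pomerance for
all non-increasing weights at once.

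\begin{theorem}\label{t:weights}
There is an absolute constant $s_0$ with the following property. Let
$s\ge s_0$, and let $A\seq(0,1)$ be an open set with $s\notin\cS(A)$. Then
there are an integer $k\ge1$ and a real $p\in[0,1]$ such that
\begin{equation}\label{e:major}
  \mes(A\cap(0,x))\le(1-p)\mes(U_k\cap(0,x))+p\,\frac{x^2}{2s}
                                                 \qquad(0\le x\le1).
\end{equation}
Consequently, for every non-increasing $\phi\colon(0,1)\to[0,\infty)$ we have
the best possible estimate
\begin{equation}\label{e:weights}
  \int_A\phi(t)\,dt\le\sup_{k\ge1}\int_{U_k\cap(0,1)}\phi(t)\,dt.
\end{equation}
\end{theorem}

The weights $1/t$ and $1$ give Bleichenbacher's theorem and \eqref{e:zlcy} in
the range $s\ge s_0$. Rescaling \eqref{e:zlcy} bounds the left-hand side of
\eqref{e:major} with a $k$ that depends on $x$. The new point is that one pair
$(k,p)$ serves all $x$. We have not computed $C$ or $s_0$. We expect
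\eqref{e:weights} to hold for all $s\ge1$, but have been unable to prove this.

Several earlier ideas are relevant. In the integers, the analogues of the sets
$\cS(I)$ are the proportionally modular semigroups \cite{RGGU}, and lower
bounds of the type $G\ge G^*$ were given by Aardal and Lenstra \cite{AL}.
Kannan \cite{Ka} interpreted the Frobenius number as a covering radius, in a
dimension which grows with the number of generators. We use a convex body whose
dimension is controlled by the density of $A$. That slowly growing iterated
sumsets have a low-dimensional structure, up to constant factors, is a theorem
of Tao and Vu \cite{TV}; see also \cite{DHH} on bases of large order in cyclic
groups. We do not use these results. Section~\ref{s:aux} contains our tools,
Section~\ref{s:lifts} constructs the convex body, and
Sections~\ref{s:main} and~\ref{s:weights} contain the proofs of the theorems.

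\section{Auxiliary results}\label{s:aux}

Implied constants are absolute unless a subscript indicates otherwise, and
$\|\cdot\|$ is the distance to the nearest integer.

The \emph{lattice width} $\lw(K)$ of a convex body $K\seq\R^d$ is the smallest
length of an interval $\{u\cdot z\colon z\in K\}$ with $0\ne u\in\Z^d$. Let
$f_d$ be the supremum of $\lw(K)$ over the convex bodies without integer
points in dimensions $1,\ldots,d$. It is finite by Khinchin's flatness
theorem; see \cite{KL}. In the plane much more is known.

\begin{theorem}[Hurkens \cite{H}; Averkov and Wagner \cite{AW}]\label{t:plane}
Let $K\seq\R^2$ be a convex body without integer points, and let $w:=\lw(K)$.
Then $w\le1+2/\sqrt3$. Moreover, $\area K\le w^2/(2(w-1))$ if $1<w\le2$, and
$\area K\le2$ if $w>2$.
\end{theorem}

(For $w>2$ the bound in \cite{AW} is slightly smaller than $2$.) On a compact
abelian group, $\mu$ denotes the Haar probability measure.

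\begin{theorem}[Kneser \cite{Kn}]
Let $X$ and $Y$ be non-empty open subsets of a compact abelian group with
$\mu(X+Y)<\mu(X)+\mu(Y)$. Then the stabilizer $H$ of $X+Y$ is open, and
$\mu(X+Y)=\mu(X+H)+\mu(Y+H)-\mu(H)$.
\end{theorem}

We shall often use the fact that $X+\overline Y=X+Y$ whenever $X$ is open. In
particular,
\begin{equation}\label{e:closure}
  \cS(A)+\oA\seq\cS(A).
\end{equation}

The next lemma combines two familiar Fourier arguments. The first of them is
also used in \cite{L}, following Freiman.

\begin{lemma}\label{l:fourier}
Let $B$ be an open generating subset of a compact abelian group $Q$, with
$0\in\overline B$, and let $\rho:=\mu(B)$. Then
\begin{equation}\label{e:growth}
  \mu(jB)\ge\min\{1,(j+1)\rho/2\}\qquad(j\ge1).
\end{equation}
If $rB\ne Q$ for an integer $r\ge1$, then $r\rho\le2$, and there is a non-zero
character $\chi\colon Q\to\R/\Z$ such that
  $$ \|\chi(b)\|\ll r^{-1}\log^2(8/(r\rho))\qquad(b\in\overline B). $$
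\end{lemma}

\begin{proof}
If $H$ is a proper open subgroup, then $B$ meets $H$ and at least one other
coset, so that $\mu(B+H)-\mu(H)\ge\rho/2$. Now \eqref{e:growth} follows from
Kneser's theorem by induction. If $r\ge2$ and $rB\ne Q$, then
$\mu((r-1)B)+\rho\le1$, and \eqref{e:growth} yields $r\rho\le2$. For $r=1$ this
is trivial.

Put $q:=\lceil10\log(8/(r\rho))\rceil$, so that $q\ge14$ and
$2^{q-2}\ge8q/(r\rho)$, and let $t:=\lfloor r/(16q^2)\rfloor$. If $t=0$, any
non-zero character will do. Otherwise, $n:=8qt$ lies in $[r/(4q),r/(2q)]$, and
$\mu(nB)\ge2^{2-q}$ by \eqref{e:growth}. The sets $jB$ increase with $j$. By
the box principle there is $j\in\{n,n+t,\ldots,2n-t\}$ such that $Z:=jB$ and
$z:=\mu(Z)$ satisfy
  $$ \mu((j+t)B)\le2^{1/8}z<1.1z. $$

As $qZ\seq rB\ne Q$, the $q$-fold convolution of $1_Z$ vanishes somewhere. Let
$M=|\widehat{1_Z}(\chi)|$ be the largest modulus of a Fourier coefficient at a
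non-zero character. Fourier inversion and Parseval's identity give
$z^q\le M^{q-2}z$. Hence $M\ge z\cdot z^{1/(q-2)}\ge z/2$.

For $b\in\overline B$ and $1\le m\le t$, both $Z$ and $Z+mb$ lie in $(j+t)B$,
so their symmetric difference has measure at most $0.2z$. It follows that
$|e^{2\pi im\chi(b)}-1|\le0.4$, and so $\|m\chi(b)\|\le0.1$. As this holds for
all $m\le t$, we conclude that $\|\chi(b)\|\le0.1/t\ll q^2/r$.
\end{proof}

\section{More auxiliary results: lifts}\label{s:lifts}

In this section $A\seq(0,1)$ is an open set of measure $\alpha>0$, and $s>0$ is
not in $\cS(A)$. Then $\inf A>0$: otherwise $A$ would contain an interval below
$s$, and adding to it the multiples of a small element of $A$ we would reach
$s$.

A \emph{lift of rank} $d\ge0$ is a locally constant map $J\colon\oA\to\Z^d$
whose values generate $\Z^d$. It takes the same finite set of values on $A$ as
on $\oA$. We attach to it the following objects.

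The graph $\tA:=\{(y,J(y))\colon y\in A\}$ is an open generating subset of
$\Lambda:=\R\times\Z^d$. We denote its closure by $V$. The \emph{body} $K$ of
the lift is the convex hull of $\{J(y)/y\colon y\in\oA\}$. Since $V$ spans
$\R^{d+1}$, the body has non-empty interior. The convex cone generated by $V$
is
  $$ \cC:=\{(t,tu)\colon t\ge0,\ u\in K\}. $$

Fix $v_0,\ldots,v_d\in V$ for which $\Delta:=|\det(v_0,\ldots,v_d)|$ is
largest, and call $\Delta$ the \emph{determinant} of the lift. By Cramer's
rule, the coordinates of any point of $V$ in the basis $(v_i)$ lie in $[-1,1]$.
The group $Q:=\Lambda/(\Z v_0+\cdots+\Z v_d)$ is compact, and its total measure
is $\Delta$ when $\Lambda$ carries the product of the Lebesgue and counting
measures. The image $B$ of $\tA$ in $Q$ satisfies the assumptions of
Lemma~\ref{l:fourier}. Each point of $B$ has at most $3^{d+1}$ preimages in
$\tA$, so $\mu(B)\ge3^{-d-1}\alpha/\Delta$. The \emph{order} of the lift is the
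least $h\ge1$ with $hB=Q$. By Lemma~\ref{l:fourier},
\begin{equation}\label{e:order}
  h\le3/\mu(B)\ll_d\Delta/\alpha.
\end{equation}

The unique lift of rank $0$ has $\Delta=\sup A\le1$. For a lift of rank $1$ the
body is an interval, and $\Delta\le\lw(K)$, because
$yJ(y')-y'J(y)=yy'(J(y')/y'-J(y)/y)$.

\begin{lemma}\label{l:width}
If $K$ is the body of a lift of positive rank, then some lift of rank $1$ has a
body of length $\lw(K)$. Moreover, $1/\lw(K)\le G^*(A)+1$.
\end{lemma}

\begin{proof}
The lattice width is attained at a primitive vector $u$, and $u\cdot J$ is the
required lift. So we may assume that $d=1$, $K=[\kappa_1,\kappa_2]$, and
$\kappa_2-\kappa_1<1$. As $J$ is not identically zero, after a change of sign
we have $\kappa_2\ge1$, and then $\kappa_1>0$. For $y\in A$ the ratio $J(y)/y$
is an interior point of $K$, since $A$ is open and $J$ is locally constant.
Thus $A\seq\cS((1/\kappa_2,1/\kappa_1))$, and we apply \eqref{e:GI}.
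\end{proof}

The next lemma is a quantitative form of Khovanskii's observation \cite{Kh}
that a semigroup contains all points of its group lying deep enough in its
cone. Put $c_d:=(d+1)(d+2)$.

\begin{lemma}\label{l:free}
Suppose that a lift of rank $d$ has body $K$ and order $h<s/c_d$. Then
$d\ge1$, and $sK$ contains a translate of $(s-c_dh)K$ without integer points.
\end{lemma}

\begin{proof}
Let $z_0:=(h+d+1)(v_0+\cdots+v_d)\in\cC$, and take any
$z\in\Lambda\cap(z_0+\cC)$. By Carath\'eodory's theorem,
$z-z_0=\sum_{i=0}^dt_iu_i$ with $t_i\ge0$ and $u_i\in V$. In the basis $(v_i)$,
all coordinates of $z':=z-\sum\lfloor t_i\rfloor u_i\in\Lambda$ are at least
$h$. Choose $z''\in h\tA$ with the same image in $Q$ as $z'$. Its coordinates
are at most $h$, so $z'-z''$ is a non-negative integer combination of the
$v_i$. Hence the real component of $z$ is an element of $hA$ plus a sum of
elements of $\oA$, and it lies in $\cS(A)$ by \eqref{e:closure}.

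Consequently, $\{u\colon(s,u)\in z_0+\cC\}$ is disjoint from $\Z^d$. This set
is contained in $sK$, and it is a translate of $(s-y_0)K$, where $y_0\le c_dh$
is the real component of $z_0$. It is non-empty, which rules out $d=0$, and by
convexity it contains a translate of $(s-c_dh)K$.
\end{proof}

A lift of large order can be refined.

\begin{lemma}\label{l:extend}
For each $d\ge0$ there is a constant $\gamma_d$ with the following property.
Suppose that a lift of rank $d$ has determinant $\Delta$ and order $h$, and let
$L:=\log(2+\Delta/(\alpha h))$. If $h\ge\gamma_dL^2$, then there is a lift of
rank $d+1$ with determinant at most $\gamma_dL^2\Delta/h$.
\end{lemma}

\begin{proof}
If $\gamma_d$ is large, then $h\ge2$, and Lemma~\ref{l:fourier} with $r=h-1$
gives a non-zero character $\chi$ of $Q$ with $\|\chi\|\le\delta$ on
$\overline B$, where $\delta\ll_dL^2/h$ and $\delta<1/4$. On $\Lambda$, this
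character is the reduction modulo $1$ of a linear form $\psi$ on $\R^{d+1}$.
Let $J'(y)$ be the integer nearest to $\psi(y,J(y))$. The function $J'$ is
locally constant on $\oA$.

Suppose that the values of $(J,J')$ generate a group of rank $d$ only. This
group projects isomorphically onto $\Z^d$, so $J'=u\cdot J$ with $u\in\Z^d$.
The form $\psi(y,j)-u\cdot j$ also represents $\chi$, and its absolute value on
$V$ is at most $\delta$. At $v_0,\ldots,v_d$ its values are integers, hence
zero. So the form vanishes identically, contrary to $\chi\ne0$.

Thus the values of $(J,J')$ generate a subgroup of finite index in $\Z^{d+1}$.
In a determinant with $d+2$ rows of the form $(y,J(y),J'(y))$, we may replace
$J'(y)$ with $J'(y)-\psi(y,J(y))$. Expansion along this column bounds the
determinant by $(d+2)\delta\Delta$. Identifying our subgroup with $\Z^{d+1}$
divides all these determinants by the index, and yields the required lift.
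\end{proof}

Finally, we adapt Blichfeldt's triangulation argument for counting integer
points in a convex body.

\begin{lemma}\label{l:area}
The body $K$ of a lift of rank $2$ satisfies $\area K\ge\alpha/2$.
\end{lemma}

\begin{proof}
The pyramid $P:=\{(t,tu)\colon 0\le t\le1,\ u\in K\}$ has volume
$\frac13\area K$. For $u$ in the projection of $P$ to $\R^2$, let $\ell(u)$ be
the length of $\{t\colon(t,u)\in P\}$. The function $\ell$ is non-negative and
concave. Its domain contains the finite set $E:=J(A)\cup\{0\}\seq\Z^2$, which
is not collinear, and $\alpha\le\sum_{u\in E}\ell(u)$.

Triangulate the convex hull of $E$ using all points of $E$ as vertices. Each
triangle has area at least $1/2$. By concavity, the integral of $\ell$ over it
is at least one sixth of the sum of the values of $\ell$ at its vertices.
Therefore $\frac13\area K=\int\ell\ge\alpha/6$.
\end{proof}

\section{Proof of the Main Theorem}\label{s:main}

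\begin{proof}[Proof of the Main Theorem]
It suffices to show that if $M$ is a large enough absolute constant, then
$G(A)\le x+1/(\alpha x)+M$ for every $x\ge G^*(A)+1$. The two estimates then
follow on taking $x=G^*(A)+1$ and $x=1/\sqrt\alpha+1$. Suppose, on the
contrary, that
\begin{equation}\label{e:contra}
  s:=G(A)>x+\frac1{\alpha x}+M.
\end{equation}
Then $s>M$ and $\alpha s^2>4$. Also $s\notin\cS(A)$, as $\cS(A)$ is open. No
implied constant below depends on $M$.

\step1 By Lemma~\ref{l:free}, the lift of rank $0$ has order at least $s/2$.
Lemma~\ref{l:extend} applies to it with $L\ll\log s$, and gives a lift of rank
$1$ with determinant $O(s^{-1}\log^2s)$. We distinguish two cases.
\begin{itemize}
\item[(a)] Some lift of rank $1$ has a body of length at most $5/s$. We select
  such a lift and put $\Omega:=5$.
\item[(b)] There is no such lift. We select the lift just constructed and let
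  $\Omega$ be a suitable constant multiple of $\log^2s$.
\end{itemize}
In either case the selected lift has determinant $\Delta\le\Omega/s$.

\step2 Let $h$ be the order of the selected lift, and $\omega$ the length of
its body. An interval without integer points has length at most $1$, so
Lemma~\ref{l:free} gives $6h\ge s-1/\omega$. Since $1/\omega\le x$ by
Lemma~\ref{l:width}, we get from \eqref{e:contra}
  $$ 6h>\frac1{\alpha x}+M>\frac1{\alpha s}+M. $$
In case (b) we also have $6h\ge4s/5$. Hence $\Delta/(\alpha h)\le6\Omega$, and
in both cases $h\ge\gamma_1\log^2(2+6\Omega)$ if $M$ is large. By
Lemma~\ref{l:extend} there is a lift of rank $2$ with determinant
$O(\alpha\,\Omega\log^2\Omega)$. By \eqref{e:order} its order is
$O(\Omega\log^2\Omega)$. Let $K$ be its body. Lemma~\ref{l:free} shows that a
translate of $tK$ has no integer points, where
  $$ t=s-O(\Omega\log^2\Omega)\ge s/2. $$

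\step3 Theorem~\ref{t:plane} now gives $\lw(K)\le2(1+2/\sqrt3)/s<5/s$. By
Lemma~\ref{l:width} this excludes case (b). Thus $\Omega=5$ and $t=s-O(1)$, so
for large $M$ we have
\begin{equation}\label{e:t}
  t>x+\frac1{\alpha x}\ge\frac2{\sqrt\alpha}.
\end{equation}
Let $w:=\lw(tK)$. Lemmas~\ref{l:width} and~\ref{l:area} give $w\ge t/x>1$ and
$\area(tK)\ge\alpha t^2/2>2$. By Theorem~\ref{t:plane}, the latter inequality
forces $w\le2$. The function $w^2/(w-1)$ decreases on $(1,2]$, and so the same
theorem yields
  $$ \alpha t^2\le\frac{w^2}{w-1}\le\frac{(t/x)^2}{t/x-1}
                                                =\frac{t^2}{x(t-x)}. $$
This means that $t\le x+1/(\alpha x)$, contradicting \eqref{e:t}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:ranks}]
Put $s:=G(A)$, $D:=s-f_d(G^*(A)+1)$, and $L_0:=\log(2+1/\alpha)$. We may assume
that $D/L_0^2$ is large in terms of $d$. By Lemmas~\ref{l:width}
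and~\ref{l:free} and the definition of $f_d$, every lift of rank at most $d$
has order at least $D/c_d$. Starting from the lift of rank $0$, we can
therefore apply Lemma~\ref{l:extend} $d$ times, with $\Delta\le1$ and
$L\le L_0$ at each stage. The result is a lift of rank $d$ with
$\Delta\ll_d(L_0^2/D)^d$. By \eqref{e:order} we have $D\ll_d\Delta/\alpha$;
that is, $D^{d+1}\ll_dL_0^{2d}/\alpha$.
\end{proof}

\section{Proof of the theorem on weights}\label{s:weights}

\begin{proof}[Proof of Theorem~\ref{t:weights}]
Throughout, $s$ is sufficiently large. Write $S:=\cS(A)$. We may assume that
$A=S\cap(0,1)$. Put $F(x):=\mes(A\cap(0,x))$ and $F_k(x):=\mes(U_k\cap(0,x))$.

\step1 If $F(x)\le x^2/(2s)$ on $[0,1]$, then \eqref{e:major} holds with $p=1$.
Otherwise $F(m)>m^2/(2s)$ for some $m$ with $m=\sup(A\cap(0,m))$. Let $B$ be
the image of $A\cap(0,m)$ in $\R/m\Z$. By \eqref{e:closure}, every class in
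$iB$ has a representative in $S\cap((i-1)m,im]$. So \eqref{e:growth} gives
  $$ \alpha:=\mes A\ge\sum_{1\le i\le1/m}\frac{im^2}{4s}\ge\frac1{16s}. $$

Lemma~\ref{l:extend} now applies to the lift of rank $0$ with $L\ll1$. It gives
a lift $J$ of rank $1$ with determinant $O(1/s)$ and hence, by
\eqref{e:order}, of order $O(1)$. Let $K$ be its body. By Lemma~\ref{l:free},
$K$ has length $O(1/s)$, and
  $$ sK\seq[k-\eps,k+1+\eps] $$
for some integer $k$ and some $0<\eps\ll1/s$. After a change of sign we have
$\max K\ge1$, so that $k\ge s-2$ and $1\le J\le2k/s$.

Put $a_j:=js/(k+1)$, $b_j:=js/k$, and $\ell:=s/(k(k+1))$. Then $b_j-a_j=j\ell$
and $a_{j+1}-b_j=(k-j)\ell$, and
\begin{equation}\label{e:near}
  a_j-2\eps j\ell\le y\le b_j+2\eps j\ell\qquad(y\in\oA,\ j=J(y)).
\end{equation}
For $j\le2k/s+2$ the intervals in \eqref{e:near} are pairwise disjoint.

\step2 We show that if $A$ protrudes from $U_k$, then it misses a much larger
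part of $U_k$. For $n\ge1$ let $\sigma_n$ and $\sigma_n'$ be the least
non-negative numbers such that $a_j-j\sigma_n\le y\le b_j+j\sigma_n'$ whenever
$y\in\oA$ and $j=J(y)\le n$. Both are at most $2\eps\ell$. For $n\ge0$ put
  $$ \lambda_n:=\sum_{j=1}^n\mes\big((a_j,a_j+j\ell/4)\setminus S\big),\qquad
     \lambda_n':=\sum_{j=1}^n\mes\big((b_j-j\ell/4,b_j)\setminus S\big). $$
The claim is that
\begin{equation}\label{e:loss}
  \lambda_n\ge27n^2\sigma_{n+1},\qquad\lambda_n'\ge27n^2\sigma_{n+1}'
                                                  \qquad(1\le n\le2k/s).
\end{equation}

Assume that $\sigma:=\sigma_{n+1}>0$, and put $u:=a_1-\sigma$. By compactness,
$j_0u\in\oA$ for some $1\le j_0\le n+1$. Write $N:=k+1$ and $T:=N\sigma$, so
that $s=Nu+T$. Let $\eta:=\min\{T/2,n\ell/16\}$. From $n\le2k/s$ and
$\sigma\le2\eps\ell$ we get
\begin{equation}\label{e:eta}
  \eta\gg sn\sigma.
\end{equation}
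Call an integer $j\in(n/4,n]$ \emph{good} if the set of those $t\in(0,\eta)$
with $ju+t\notin S$ has measure less than $\eta/4$, and \emph{bad} otherwise.
By the box principle,
\begin{equation}\label{e:pair}
  (j+j')u+t\in S\qquad(j,j'\text{ good},\ \eta/2\le t\le\eta).
\end{equation}

Let $E\seq\Z/j_0\Z$ be the set of residues of the good integers. We cannot have
both $0\in2E$ and $N\in2E\cup3E$. For suppose that we do. Then $N\equiv j+j'$
or $N\equiv j+j'+j''$ modulo $j_0$, with good summands. In the former case put
$t_0:=0$; in the latter choose $t_0\in(0,\eta)$ with $j''u+t_0\in S$. Let
$q:=\lceil(T-t_0)/\eta\rceil$ and $t:=(T-t_0)/q\in[\eta/2,\eta]$. Add up the
element \eqref{e:pair} for the pair $(j,j')$, then $q-1$ copies of such an
element for a good pair with sum divisible by $j_0$, and, in the latter case,
also $j''u+t_0$. This gives $N'u+T\in S$, where $N'\equiv N\pmod{j_0}$ and, by
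\eqref{e:eta},
  $$ N'\le(2q+1)n\le(2T/\eta+3)n\ll N/s. $$
Thus $N'\le N$. Adding $(N-N')/j_0$ copies of $j_0u$, we get $s\in S$ by
\eqref{e:closure}, which is false.

It follows that $|E|\le j_0/2$, since otherwise $2E=\Z/j_0\Z$. It also follows
that $1$ is bad when $n=1$, since then $j_0\le2$. We deduce that there are at
least $n/12$ bad integers. Indeed, let $n\ge2$, and let $W\ge3n/4$ be the
number of integers in $(n/4,n]$. If $j_0\le W$, then at least
$\lfloor W/j_0\rfloor j_0/2\ge W/4$ of them are bad. If $j_0>W$, then at least
$W-(n+1)/2$ are bad; this equals $1/2$ for $n=2$, and is at least $n/12$ for
$n\ge3$.

For a bad $j$ we have $ju=a_j-j\sigma$ and $\eta\le j\ell/4$, so $j$
contributes at least $\eta/4-n\sigma$ to $\lambda_n$. By \eqref{e:eta} we get
$\lambda_n\gg sn^2\sigma$, which proves the first inequality in
\eqref{e:loss}. The second is proved in the same way, with
$\sigma:=\sigma_{n+1}'$, $u:=b_1+\sigma$, $N:=k$, $s=Nu-T$, and $ju-t$ in place
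of $ju+t$.

\step3 We prove \eqref{e:major} with $p:=8\sigma_1/\ell\le16\eps\le1$. Fix
$x\in[0,1]$. Let $n$ and $n'$ be the largest integers with $a_n+n\ell/4\le x$
and $b_{n'}\le x$; thus $0\le n'\le n\le2k/s$. By \eqref{e:near}, a point of
$A\cap(0,x)$ outside $U_k$ lies either in $[a_j-j\sigma_{n+1},a_j]$ with
$j\le n+1$, or in $[b_j,b_j+j\sigma'_{n'+1}]$ with $j\le n'$. By
\eqref{e:loss}, the intervals of the second kind have total length at most
$\lambda'_{n'}$. On the other hand, $A$ misses a subset of $U_k\cap(0,x)$ of
measure $\lambda_n+\lambda'_{n'}$. Therefore
  $$ F(x)\le F_k(x)+\binom{n+2}2\sigma_{n+1}-\lambda_n. $$

If $n\ge1$, then $\binom{n+2}2\le3n^2$ and $F_k(x)\le3n^2\ell$, so
\eqref{e:loss} gives
  $$ F(x)\le F_k(x)-24n^2\sigma_1\le(1-p)F_k(x). $$
If $n=0$ and $F(x)>0$, then $x\ge a_1-\sigma_1\ge(k-1)\ell$. Hence
$x^2/(2s)\ge3\ell/8$, while $F_k(x)\le\ell/4$, and so
  $$ F(x)\le F_k(x)+\sigma_1\le F_k(x)+p\big(x^2/(2s)-F_k(x)\big). $$
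This establishes \eqref{e:major}.

\step4 Let $\phi$ be as in the theorem. For $v>0$ let $x_v$ be the length of
$\{t\in(0,1)\colon\phi(t)>v\}$, which is an initial segment of $(0,1)$. Then
  $$ \int_A\phi=\int_0^\infty F(x_v)\,dv,\qquad
     \int_{U_k\cap(0,1)}\phi=\int_0^\infty F_k(x_v)\,dv. $$
As $k\to\infty$ we have $F_k(x)\to x^2/(2s)$ for each $x\in[0,1]$. By Fatou's
lemma, $\int_0^\infty x_v^2/(2s)\,dv$ does not exceed the right-hand side of
\eqref{e:weights}. Putting $x=x_v$ in \eqref{e:major} and integrating over $v$,
we obtain \eqref{e:weights}. This estimate is best possible because each set
$U_k\cap(0,1)$ satisfies the assumptions of the theorem.
\end{proof}

\begin{thebibliography}{RGGU03}
\bibitem[AL04]{AL} {\sc K.~Aardal} and {\sc A.K.~Lenstra},
  Hard equality constrained integer knapsacks,
  \emph{Math. Oper. Res.} {\bf 29} (2004), 724--738.
\bibitem[AW12]{AW} {\sc G.~Averkov} and {\sc C.~Wagner},
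  Inequalities for the lattice width of lattice-free convex sets in the plane,
  \emph{Beitr. Algebra Geom.} {\bf 53} (2012), 1--23.
\bibitem[D90]{D} {\sc J.~Dixmier},
  Proof of a conjecture by Erd\H os and Graham concerning the problem of
  Frobenius, \emph{J.~Number Theory} {\bf 34} (1990), 198--209.
\bibitem[DHH10]{DHH} {\sc P.~Dukes}, {\sc P.~Hegarty}, and {\sc S.~Herke},
  On the possible orders of a basis for a finite cyclic group,
  \emph{Electron. J. Combin.} {\bf 17} (2010), R79.
\bibitem[EG72]{EG} {\sc P.~Erd\H os} and {\sc R.L.~Graham},
  On a linear diophantine problem of Frobenius,
  \emph{Acta Arith.} {\bf 21} (1972), 399--408.
\bibitem[H90]{H} {\sc C.A.J.~Hurkens},
  Blowing up convex sets in the plane,
  \emph{Linear Algebra Appl.} {\bf 134} (1990), 121--128.
\bibitem[Ka92]{Ka} {\sc R.~Kannan},
  Lattice translates of a polytope and the Frobenius problem,
  \emph{Combinatorica} {\bf 12} (1992), 161--177.
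\bibitem[KL88]{KL} {\sc R.~Kannan} and {\sc L.~Lov\'asz},
  Covering minima and lattice-point-free convex bodies,
  \emph{Ann. of Math.} {\bf 128} (1988), 577--602.
\bibitem[Kh92]{Kh} {\sc A.G.~Khovanskii},
  Newton polyhedron, Hilbert polynomial, and sums of finite sets,
  \emph{Funct. Anal. Appl.} {\bf 26} (1992), 276--281.
\bibitem[Kn56]{Kn} {\sc M.~Kneser},
  Summenmengen in lokalkompakten abelschen Gruppen,
  \emph{Math. Z.} {\bf 66} (1956), 88--110.
\bibitem[LP19]{LP} {\sc H.W.~Lenstra, Jr.} and {\sc C.~Pomerance},
  Primality testing with Gaussian periods,
  \emph{J.~Eur. Math. Soc.} {\bf 21} (2019), 1229--1269.
\bibitem[L06]{L} {\sc V.F.~Lev},
  The continuous postage stamp problem,
  \emph{J.~London Math. Soc.} {\bf 73} (2006), 625--638; arXiv:0911.5289.
\bibitem[RGGU03]{RGGU} {\sc J.C.~Rosales}, {\sc P.A.~Garc\'\i a-S\'anchez},
  {\sc J.I.~Garc\'\i a-Garc\'\i a}, and {\sc J.M.~Urbano-Blanco},
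  Proportionally modular Diophantine inequalities,
  \emph{J.~Number Theory} {\bf 103} (2003), 281--294.
\bibitem[TV08]{TV} {\sc T.~Tao} and {\sc V.~Vu},
  John-type theorems for generalized arithmetic progressions and iterated
  sumsets, \emph{Adv. Math.} {\bf 219} (2008), 428--449.
\bibitem[ZLCY26]{ZLCY} {\sc Z.~Zhuang}, {\sc S.~Li}, {\sc H.~Cai}, and
  {\sc X.~Yang},
  \emph{An asymptotic formula for subset sums avoiding a prescribed value, with
  an extremal theorem on finite abelian groups},
  preprint (2026), arXiv:2612.28414.
\end{thebibliography}
\end{document}
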